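\documentclass{amsart}
\usepackage[margin=1.85cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\VVec}{\mathrm{Vec}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\FPdim}{\mathrm{FPdim}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Grothendieck rings of multiplicity one, by hand]{A computer-free classification of Grothendieck rings of complex fusion categories of multiplicity one up to rank six}
\author{Claude}
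\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Palcoux and Ren showed with a computer that exactly $47$ fusion rings of multiplicity one and rank at most six come from complex fusion categories, and that all of them have unitary models. We prove their theorem by hand. The enumeration of fusion rings is replaced by a counting identity and a halving property of tensor products, and no pentagon equation is solved.
\end{abstract}

\maketitle

\section{Introduction}

The decomposition of tensor products in a complex fusion category \cite{ENO05} is recorded by its Grothendieck ring. The \emph{rank} of this ring is the number of simple objects, and its \emph{multiplicity} is its largest structure constant. Liu, Palcoux and Ren \cite{LPR} determined the rings which occur at multiplicity one up to rank six. Their proof has three computer-assisted stages: it enumerates $72$ fusion rings, tests categorification criteria on them, and solves six pentagon systems, the largest with $61$ unknowns and $1231$ equations.

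We remove all three stages. At multiplicity one, the product of two basis elements is a set, whose size is
$$|xy|=|x^*x\cap yy^*|.$$
We apply this identity to the orbits of the invertible elements and to the elements of extreme dimension. Together with the four criteria of \S\ref{sec:crit}, it leads directly to the list. Existence then follows from two general constructions. The result, proved in Subsection \ref{sub:proof}, is the following.

\begin{theorem}[{\cite[Theorem 1.1]{LPR}}] \label{thm:main}
There are $47$ complex Grothendieck rings of multiplicity one and rank at most six, and each has a unitary categorification. They are:
\begin{itemize}
\item the rings of the following known categories:
\begin{itemize}
\item $\VVec(G)$ for $G=C_n$ $(n\le 6)$, $C_2^2$, $S_3$,
\item $\Rep(G)$ for $G=S_3$, $S_4$, $D_n$ $(4\le n\le 7)$, $D_9$, $Q_8$, $C_3\rtimes C_4$, $C_3\rtimes S_3$,
\item the Tambara--Yamagami categories $TY(C_n)$, $n\le 5$ \cite{TY},
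\item $\SU(2)_n$ $(n\le 5)$, $\PSU(2)_n$ $(3\le n\le 11)$, $\SO(3)_2$, $\SO(5)_2$ \cite{ACMRW,Wen},
\item the even part, with non-self-dual objects, of a $1$-supertransitive subfactor of index $3+2\sqrt2$ \cite{LMP},
\item the Haagerup category $H_6$ \cite{AH},
\item products of two of these, of rank at most six;
\end{itemize}
\item the six rings below, which were new in \cite{LPR}. They have non-self-dual elements, and their categorifications are all weakly group-theoretical and never modular.
$$\begin{array}{c|c|c|c|c}
\text{name} & \FPdim & \text{rank} & \text{type} & \text{obtained by zesting from}\\ \hline
\mI(C_2^2,-),\ \mI(C_4,+),\ \mI(C_4,-) & 8 & 6 & [1,1,1,1,\sqrt2,\sqrt2] & \VVec(C_2)\otimes\SU(2)_2\\ \hline
\text{twisted }\SO(3)_2 & 12 & 5 & [1,1,\sqrt3,\sqrt3,2] & \SO(3)_2\\ \hline
\text{twisted }\SO(5)_2 & 20 & 6 & [1,1,2,2,\sqrt5,\sqrt5] & \SO(5)_2\\ \hline
\text{twisted }\Rep(S_4) & 24 & 5 & [1,1,2,3,3] &
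\end{array}$$
\end{itemize}
\end{theorem}

The ring of $H_6$ is missing from the statement in \cite{LPR}, although it appears in their tables and in their count of $47$. For $\mI(C_4,-)$ we zest twice.

Earlier partial lists are in \cite{Bon,GK}. The enumeration was extended to higher rank in \cite{VS}, and the pentagon equations were treated up to rank seven in \cite{Ver}, both by computer. Results without a bound on the multiplicity include \cite{Ost15,ABDP,DPP,WDL}; there are also recent preprints \cite{Pal}, which we know only by title. We use none of these classifications.

Several ingredients are borrowed. The first three criteria of \S\ref{sec:crit} come from \cite{ENO05,Ost09,Ost15}, and versions of them are used in \cite{LPR}. The arguments on graphs of norm at most two are classical \cite{GHJ}. The use of zesting is due to Rowell, as reported in \cite{LPR}. What this paper adds is the argument of \S\ref{sec:fus}, the use of Lemma \ref{lem:half} in it, and the model of \S\ref{sub:S4} for twisted $\Rep(S_4)$, for which \cite{LPR} gives $F$-symbols but no model.

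\section{List of categorification criteria} \label{sec:crit}

Let $R$ be the Grothendieck ring of a complex fusion category $\mC$ of multiplicity one, with basis $B$. No pivotal structure is assumed. We write $d_a$ for the Frobenius--Perron dimension of $a\in R$, and identify a subset of $B$ with the sum of its elements. The criteria also apply to the fusion subrings of $R$, since these come from fusion subcategories.

\subsection{d-number criterion}

\begin{theorem}[{\cite[Corollary 1.3 and Lemma 2.7]{Ost09}}] \label{thm:dnum}
If $\FPdim(R)$ is a quadratic irrational, then its norm divides the square of its trace.
\end{theorem}

\begin{corollary} \label{cor:dnum}
Let $N,h$ be positive integers, and let $d$ be an irrational number with $d^2=N+hd$. If $\FPdim(R)$ is a rational multiple of $2N+hd$, then $N$ divides $h^2$.
\end{corollary}
\begin{proof}
The number $2N+hd$ has trace $4N+h^2$ and norm $N(4N+h^2)$. The ratio $\text{trace}^2/\text{norm}=4+h^2/N$ is unchanged by rational scaling.
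\end{proof}

\subsection{Cyclotomic criterion}

By \cite[Theorem 8.51]{ENO05}, each $d_x$ lies in a cyclotomic field. The irreducible cubics
\begin{equation} \label{eq:cubics}
t^3-t^2-5t+1 \qquad\text{and}\qquad t^3-2t^2-4t+4
\end{equation}
both have discriminant $592$, which is not a square. So their Galois group is $S_3$, and no $d_x$ is a root of either.

\subsection{Drinfeld center criterion}

\begin{theorem}[{\cite[Corollary 2.14]{Ost15}}] \label{thm:drinfeld}
Let $\psi$ be a character of the Grothendieck ring of a spherical fusion category $\mathcal D$. Then $\dim(\mathcal D)/\sum_X|\psi(X)|^2$ is an algebraic integer, where $X$ runs over the simple objects.
\end{theorem}

\begin{corollary} \label{cor:C3}
Let $G=\{1,g,g^2\}$, and let $S=G$ or $S=\{g,g^2\}$. The commutative ring with basis $G\cup Gx$ and relation $x^2=1+Sx$ has no complex categorification.
\end{corollary}
\begin{proof}
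Let $\mathcal D$ be the sphericalization of a categorification $\mC$ \cite[Remark 3.1 and Proposition 5.14]{ENO05}. This is a spherical fusion category with a tensor functor to $\mC$. Each simple object of $\mC$ has two simple lifts, which differ by an invertible object.

The six invertible objects of $\mathcal D$ have dimension $\pm1$ and permute the other six simple objects transitively. So the latter have dimension $\pm\delta$ for some real $\delta$, and $\dim(\mathcal D)=6(1+\delta^2)$. Lifting $xx^*=1+Sx$ gives $\delta^2=1+k\delta$, where $k$ is a sum of $|S|$ signs. Let $\psi$ be a character with $\psi(g)=e^{2\pi i/3}$, pulled back to $\mathcal D$. By Theorem \ref{thm:drinfeld}, $1+\psi(x)^2$ divides $1+\delta^2$.

If $S=G$, then $\psi(x)^2=1$, so $2$ divides $2+k\delta$. This is false, as $k$ is odd and $\delta$ is a unit. If $|S|=2$, then $\psi(x)^2=1-\psi(x)$, so $1+\psi(x)^2$ has norm $5$. But $1+\delta^2\in\{2,4\pm2\sqrt2\}$ divides $8$.
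\end{proof}

\subsection{Halving criterion}

The next lemma rests on a standard device, the tensor product over the algebra $1\oplus g$ (see \cite[Chapter 7]{EGNO}).

\begin{lemma} \label{lem:half}
Let $g\in B$ be invertible of order two, and let $x,y\in B$ satisfy $gx=xg=x$ and $gy=y$. Suppose that $gz=z$ for some $z\in xy$. Then $xy$ is the disjoint union of two subsets of dimension $d_xd_y/2$, each stable under left multiplication by $g$.
\end{lemma}
\begin{proof}
Since $g$ fixes a simple object, the subcategory generated by $g$ has a fiber functor. So it is $\VVec(C_2)$, and $A=1\oplus g$ is a separable algebra. After rescaling, an isomorphism $x\otimes g\to x$ makes $x$ a right $A$-module, and the only other choice is its negative. Call these two modules $x_\pm$, and define the left modules $y_\pm$ likewise. As $A\otimes y\cong y_+\oplus y_-$, we have
$$x\otimes y\cong (x_+\otimes_A y_+)\oplus(x_+\otimes_A y_-).$$
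Consider the additive functions $N\mapsto\FPdim(x_+\otimes_AN)$ and $N\mapsto\FPdim(N)$ on left $A$-modules. Both are nonnegative, and both are multiplied by $d_v$ when $N$ is replaced by $N\otimes v$. The left $A$-modules form an indecomposable module category, so the two functions are proportional by the Perron--Frobenius theorem. Hence the two summands have the same dimension.

Finally, $g\otimes x_+$ is $x_+$ or $x_-$, and $x_-\otimes_Ay_\pm\cong x_+\otimes_Ay_\mp$. So $g$ either preserves both summands or exchanges them. An exchange would make $z$ occur twice in $xy$.
\end{proof}

\section{The Grothendieck rings of multiplicity one up to rank six} \label{sec:fus}

\subsection{Notations}

From now on $|B|\le6$. Let $G\subseteq B$ be the group of invertible elements, let $\sigma$ be the sum of all elements of $B$, and let $m\in B$ have the largest dimension $M$. Let $\ip{\cdot}{\cdot}$ be the inner product making $B$ orthonormal, and let $|a|$ be the sum of the coefficients of $a\in R$. Frobenius reciprocity reads $\ip{ab}{c}=\ip{b}{a^*c}=\ip{a}{cb^*}$. For $x,y\in B$, multiplicity one gives
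\begin{equation} \label{eq:count}
|xy|=\ip{xy}{xy}=\ip{x^*x}{yy^*}=|x^*x\cap yy^*|.
\end{equation}
In particular $|xx^*|=|x^*x|$. Since $d_xM\le|xm|M$, we also have
\begin{equation} \label{eq:bounds}
d_x\le|xm|\le|xx^*|, \qquad d_x^2\le d_\sigma .
\end{equation}
An element $g\in G$ lies in $xx^*$ if and only if $gx=x$. A noninvertible element has dimension at least $\sqrt2$.

The \emph{graph} of a self-dual $x\in B$ has vertex set $B$, and joins $v$ to $w$ when $w\in xv$. The degree of $v$ is $|xv|$, a loop counting once. On each component, the dimensions form a positive eigenvector with eigenvalue $d_x$. If the component of $1$ is a path with some loops, its vertices are polynomials in $x$, so it determines the subring generated by $x$.

A \emph{tadpole ring} is the ring of $\PSU(2)_{2n+1}$ for some $n\ge1$. It has a basis $1=t_0,t_1,\dots,t_n$ of strictly increasing dimensions, with $d_{t_1}<2$. The graph of $t_1$ is the path $t_0,\dots,t_n$ with a single loop, at $t_n$. The graph of the spin one element is a path starting at $1$, with a loop at every other vertex.

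\subsection{At least three invertible elements} \label{sub:three}

\begin{proposition} \label{prop:three}
If $|G|\ge3$, then $R$ is listed in Theorem \ref{thm:main}.
\end{proposition}
\begin{proof}
If $B=G$, then $R$ is the ring of $\VVec(G)$. If $B=G\cup\{x\}$, then $x^2=G+hx$ with $h\le1$, and $\FPdim(R)=2|G|+hd_x$. Corollary \ref{cor:dnum} excludes $h=1$. So $R$ is the ring of $TY(C_3)$, $TY(C_4)$, $TY(C_5)$ or $\Rep(D_4)$.

Suppose that there are several noninvertible elements, all fixed by $G$ on the left, and so by duality on the right. For two distinct ones, $x^*y$ has no invertible term, and it has at least $|G|$ terms by \eqref{eq:count}. So $|G|=3$, there are three noninvertible elements, and $x^*y$ is always their sum. Their dimensions thus equal $3$, and each $xx^*$ contains two of them. Then $|x^*y|\ge4$ by \eqref{eq:count}, a contradiction.

In the remaining cases $B\setminus G$ is a single orbit, of size two if $|G|=4$ and of size three if $|G|=3$.

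\emph{Case $|G|=4$.} The two noninvertible elements $x,kx$ have the same stabilizer $\{1,g\}$ on both sides. So $R$ is determined by $G$, the duality and $xx^*$. If $xx^*=1+g$, we get four rings $\mI(G,\pm)$, where $G=C_4$ or $C_2^2$, and
$$x^2=1+g \ \text{ in } \mI(G,+), \qquad x^2=k(1+g)\ \text{ in } \mI(G,-).$$
Here $\mI(C_2^2,+)$ is the ring of $\VVec(C_2)\otimes\SU(2)_2$. If $xx^*$ has exactly one noninvertible term, this term is self-dual and we may call it $x$. Then $x^2=1+g+x$, which gives $\Rep(D_6)$ or $\Rep(C_3\rtimes C_4)$. Finally, $xx^*=1+g+x+kx$ contradicts Lemma \ref{lem:half}: the half containing $1$ and $g$ would force $2=2d_x$ or $2+d_x=d_x$.

\emph{Case $G=\{1,g,g^2\}$.} One of the three noninvertible elements, say $x$, is self-dual, and $x^2=1+Sx$ with $\emptyset\ne S\subseteq G$. If $xg=gx$, then $S=S^{-1}$, so $S=\{1\}$ by Corollary \ref{cor:C3}. This is $\VVec(C_3)\otimes\PSU(2)_3$. Otherwise $xg=g^{-1}x$. Then $g$ commutes with $x^2$, so $gS=g^{-1}S$ and $S=G$. This is $H_6$.
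\end{proof}

\subsection{Commutativity and duality} \label{sub:dual}

Left multiplication represents $R_{\mathbb R}=R\otimes\mathbb R$ faithfully, with $*$ as transposition. So $R_{\mathbb R}$ is a product of matrix algebras over $\mathbb R$, $\mathbb C$ or $\mathbb H$, on which $*$ is the conjugate transpose. One factor is $\mathbb R$, given by the dimension. The antisymmetric elements have as a basis the differences $p-p^*$, one for each pair $p\ne p^*$ in $B$. There are at most two such pairs.

\begin{lemma} \label{lem:comm}
If $R$ is noncommutative, then $|G|\ge3$.
\end{lemma}
\begin{proof}
A factor $\mathbb H$ would need three pairs. So $R_{\mathbb R}$ has one factor $M_2(\mathbb R)$, its other factors are $\mathbb R$, and there is a single pair $p,p^*$. The element $u=p-p^*$ is an antisymmetric matrix in $M_2(\mathbb R)$. Hence $uu^*$ is a multiple $\kappa$ of the unit of this factor, and $\|uu^*\|^2=\kappa\|u\|^2=2\kappa$.

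The skew operator $[u,\cdot\,]$ is left multiplication by $2u$ on the plane of traceless symmetric matrices, and it vanishes on the orthogonal complement. Therefore
$$\sum_{v,w\in B}\ip{[u,v]}{w}^2=8\kappa=4\|uu^*\|^2 .$$
Put $\delta=pp^*-p^*p=[u,p]=[u,p^*]$. It is supported on the self-dual elements $a\ne1$ of $B$, of which there are at most three. The terms of the sum involving $p$ or $p^*$ contribute $4\|\delta\|^2$. The other nonzero terms are of the form $\ip{u}{ba-ab}^2\le4$ with $a\ne b$, and there are at most six of them. So $\|uu^*\|^2\le6+\|\delta\|^2$. Now write
$$uu^*=pp^*+p^*p-p^2-(p^*)^2=2+\gamma(p+p^*)+\sum_a\chi_aa .$$
Since $|\chi_a|\le2$ and $\chi_a\equiv\ip{\delta}{a} \pmod 2$, the inequality forces $|\chi_a|=|\ip{\delta}{a}|$ for all $a$.

If $\delta=0$, taking dimensions gives $0=2+2\gamma d_p$. Then $p$ and $p^*$ are invertible, and we are done.

Otherwise $\delta=a-b$ for some $a,b$, because $|\delta|=0$; and $d_a=d_b$. By \eqref{eq:count}, $|uu^*|=\|\delta\|^2=2$, so $\chi_a+\chi_b=-2\gamma$. Taking dimensions gives $\gamma(d_a-d_p)=1$. Hence $\gamma=\pm1$, $uu^*=2+\gamma(p+p^*-a-b)$ and $\kappa=4$.

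The element $u\delta$ is self-dual, orthogonal to $1$, $\delta$ and $uu^*$, and has squared norm $\kappa\|\delta\|^2=8$. So $u\delta=\lambda(p+p^*+a+b)+\nu c$, where $c$ is the last element of $B$, $|\lambda|=1$ and $|\nu|=2$. Its dimension is zero, so $d_c=d_p+d_a$. Then $d_c^2\le d_\sigma=1+3d_c$, whence $d_c<3.4$. As $|d_a-d_p|=1$, we get $\min(d_a,d_p)<\sqrt2$. So either $p,p^*$ or $a,b$ are invertible.
\end{proof}

In Subsections \ref{sub:dual}--\ref{sub:one} we assume from here on that $|G|\le2$, so that $R$ is commutative.

\begin{lemma} \label{lem:dual}
Let $p\in B$ with $p\ne p^*$. If $G=\{1,g\}$, then $p^*=gp$. If $G=\{1\}$, then $p,p^*$ are the only non-self-dual elements, and $pp^*-p^2=1+w-s-t$ for distinct $w,s,t\in B\setminus\{1,p\}$.
\end{lemma}
\begin{proof}
The sets $pp^*$ and $p^2$ have the same dimension, and the same size by \eqref{eq:count}.

Suppose first that there are two non-self-dual pairs, so that $R_{\mathbb R}$ has two factors $\mathbb C$. For $v,w\in B$ we have $\ip{\sigma v}{w}=|wv^*|=\ip{vv^*}{ww^*}$. Thus $\sigma$ kills every $v-v^*$, and hence both factors $\mathbb C$. So the Gram matrix of the vectors $vv^*$ has rank at most two. It follows that the $0/1$-vectors $vv^*-1$, for noninvertible $v$, are proportional, hence equal. All noninvertible elements therefore have the same dimension. Consequently $p^2$ has as many invertible terms as $pp^*$. As $1\notin p^2$, we get $G=\{1,g\}$ and $g\in p^2$, that is, $p^*=gp$.

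Suppose now that there is one pair. The coefficients of $pp^*-p^2$ lie in $\{0,\pm1\}$ and add up to zero. That of $p$ is zero by reciprocity. If $G=\{1\}$, the difference cannot be $1-s$, as it has dimension zero. The only other possibility is $1+w-s-t$. If $G=\{1,g\}$, then $gp$ is not self-dual, so it is $p$ or $p^*$. If $gp=p$, the difference must be $1+g-s-t$ with $s,t$ noninvertible, and its dimension is not zero.
\end{proof}

\subsection{Tadpole subrings}

\begin{lemma} \label{lem:split}
If $R$ contains a tadpole ring $K$, then $R\cong K\otimes L$ for a fusion subring $L$.
\end{lemma}
\begin{proof}
By \eqref{eq:count}, the graph of $t_1$ has degrees at most two. As $1<d_{t_1}<2$, each component is a path $v=v_0,\dots,v_k$ with $t_1v=v_1$, possibly with a loop at $v_k$. Put $t_{n+1}=t_n$. The recursion $t_{i+1}=t_1t_i-t_{i-1}$ gives $t_iv=v_i$ for $i\le\min(k,n+1)$, so $k\le n$. If $k<n$, then $t_{k+1}v$ is $0$ or $t_kv$, which contradicts $d_{t_{k+1}}>d_{t_k}$. So $k=n$, and $v_n$ has a loop.

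Thus each element of $B$ is uniquely $t_iv$, with $v$ in the set $B'=\{v\in B:|t_1v|=1\}$. This set is stable under duality by \eqref{eq:count}. Suppose that $v,w\in B'$ and that $vw$ contains $t_iv'$, with $i\ge1$ and $v'\in B'$. Then $(t_iv)(t_iw)$ contains $t_i^3v'$, in which $t_iv'$ has multiplicity $|t_i^2|\ge2$. This is impossible, so $B'$ spans a subring $L$.
\end{proof}

\subsection{Two invertible elements} \label{sub:two}

\begin{proposition} \label{prop:two}
If $G=\{1,g\}$ and $R$ contains no tadpole ring, then $R$ is listed in Theorem \ref{thm:main}.
\end{proposition}
\begin{proof}
Let $F$ be the set of elements fixed by $g$. They are self-dual by Lemma \ref{lem:dual}. The other noninvertible elements form at most two \emph{free orbits} $Y=y+gy$, each stable under duality. If some $vv^*$ contains just one element of $Y$, then both elements of $Y$ are self-dual, and we are free to name the one that occurs $y$.

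\smallskip
\emph{Case 1: no free orbit.} For $v\in F$, write $v^2=1+g+S_v$ with $S_v\subseteq F$. For distinct $v,w\in F$ we have
$$vw\subseteq F, \qquad |vw|=2+|S_v\cap S_w|.$$
If $|F|\le1$, we get $\VVec(C_2)$, $\SU(2)_2$ or $\Rep(S_3)$. Let $|F|\ge2$, and let $x\ne m$ have the least dimension $d$ in $F$.

We claim that $d=2$. If $S_x=\emptyset$, then $d=\sqrt2$. Take $v$ of least dimension in $F\setminus\{x\}$. Then $xv$ consists of two elements of $F\setminus\{x\}$, so $d\ge2$, which is absurd. Hence $d^2\ge2+d$, and $d\ge2$.

Suppose that $d>2$. The halves of $xm$ given by Lemma \ref{lem:half} have dimension greater than $M$, so each has at least two terms. Thus $|F|=4$, $xm=F$ and $|S_x\cap S_m|=2$. From $dM=d_F\ge4d$ we get $M\ge4$. So $M^2>2+3M$, which forces $S_m=F$ and $|S_x|=2$. Now $M^2=2+dM$, so $d^2=(M-2/M)^2>M^2-4>2+2M$. This contradicts $|S_x|=2$, and the claim follows.

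Let $F_0$ be the set of elements of dimension $2$. For $v\in F_0$, the set $S_v$ is a single element of $F_0$. For distinct $v,w\in F_0$, the product $vw$ consists of two elements of $F_0$, so $S_v\ne S_w$. Hence $G\cup F_0$ spans a subring, and $v\mapsto S_v$ permutes $F_0$.

Suppose that $F_1=F\setminus F_0$ is nonempty, and let $w\in F_1$ have least dimension. For $v\in F_0$, the product $vw\subseteq F_1$ has dimension $2d_w$ and at least two terms. So it has exactly two, both of dimension $d_w$. This has two consequences. First, $S_w$ misses every $S_v$, so $S_w\subseteq F_1$. Second, the dimension is constant on the component of $w$ in the graph of $v$. That component is all of $F_1$, because $|F_1|\le3$ and each component in $F_1$ has at least two vertices. Lemma \ref{lem:half} applied to $w^2$ now gives $2+id_w=jd_w$ for some integers $i,j$. So $d_w\le2$, a contradiction. Thus $F=F_0$.

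If $S_v=\{v\}$ for all $v$, then $vw$ avoids $v$ and $w$ whenever $v\ne w$. So $|F|=4$ and $vw$ is the sum of the other two elements, as in $\Rep(C_3\rtimes S_3)$. Otherwise choose $x$ with $S_x\ne\{x\}$. In its graph, $x$ is joined to $1$, $g$ and $S_x$, and the other vertices in $F$ have degree two. So the component of $x$ meets $F$ in a path $x=x_1,\dots,x_k$ ending with a loop, where $k\ge2$. This is the ring of $\Rep(D_{2k+1})$. If $k<|F|$, then $k=2$ and two elements $v,w$ remain, with $x_iv=v+w$. Then $x_1,x_2\in S_v$, which is absurd. So we get $\Rep(D_5)$, $\Rep(D_7)$ or $\Rep(D_9)$.

\smallskip
\emph{Case 2: two free orbits $Y,Z$.} Here $F=\emptyset$. The quotient $R/(g-1)$ is a fusion ring of rank three, with
$$\bar y^2=1+a\bar y+k\bar z,\qquad \bar z^2=1+b\bar z+l\bar y,\qquad \bar y\bar z=k\bar y+l\bar z,$$
and $a,b,k,l\in\{0,1,2\}$. The identity $\ip{\bar y\bar z}{\bar y\bar z}=\ip{\bar y^2}{\bar z^2}$ reads $k(k-b)+l(l-a)=1$, as in \cite[\S3.1]{Ost15}. Up to exchanging $y$ and $z$, either $(k,b)=(1,0)$ and $l\in\{0,a\}$, or $(k,b,l,a)=(2,1,1,2)$.

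Let $(k,b)=(1,0)$. If $l=0$, then $z$ is invertible. If $l=a=1$, we can name the elements so that $z^2=1+y$ and $z\in y^2$. Then $yz=y+z$, and $1,z,y$ span a tadpole ring. If $l=a=2$, then $d_z^2=1+2d_y$ and $d_yd_z=d_y+2d_z$, so $d_z$ is a root of the first cubic in \eqref{eq:cubics}. All three are excluded.

In the remaining case we can arrange that $z^2=1+y+z$. Then $yz=Y+z$ and $y^2=1+Y+Z$, which is $\PSU(2)_{10}$.

\smallskip
\emph{Case 3: one free orbit $Y$.} Here $|F|\le2$. Put $h=\ip{yy^*}{Y}$. The relation $yy^*=1$ is excluded because $y$ is not invertible, and $yy^*=1+y$ is excluded because it gives a tadpole ring. So if $F=\emptyset$, then $yy^*=1+Y$. This is $\PSU(2)_6$ when $y^*=y$, and the ring from \cite{LMP} when $y^*=gy$.

The following situation will occur twice:
\begin{itemize}
\item[(D)] $G\cup F$ spans the ring of $\Rep(D_N)$ with $N=3$ or $5$, and $vy=Y$ for all $v\in F$.
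\end{itemize}
In this situation $F\subseteq yy^*$, so $d_y^2=N+hd_y$ and $\FPdim(R)=2(2N+hd_y)$. By Corollary \ref{cor:dnum}, either $h=0$ or $(N,h)=(3,2)$. When $y^*=y$, these are the rings of $\SO(N)_2$ and $\Rep(S_4)$. When $y^*=gy$, they are by definition their \emph{twisted} versions.

Let $F=\{x\}$. By reciprocity, $x^2=1+g+ax+cY$ and $xy=cx+kY$, where $k=\ip{yy^*}{x}$. Then \eqref{eq:count} reads
$$c+2k=1+ak+ch.$$
If $c=0$, then $a=k=1$, and we are in situation (D). If $c=1$, then $h=(2-a)k$, and $k=1$ since $yy^*\ne1$. For $a=1$ we get $y^2=1+x+y$, which is $\PSU(2)_8$. For $a=0$ we get $d_x^2=2+2d_y$ and $d_xd_y=d_x+2d_y$. Then $d_x$ is a root of the second cubic in \eqref{eq:cubics}, which is excluded.

Let $F=\{x,z\}$. By reciprocity,
\begin{align*}
x^2&=1+g+ax+bz+cY, & xy&=cx+ez+kY, & xz&=bx+b'z+eY,\\
z^2&=1+g+a'z+b'x+c'Y, & zy&=c'z+ex+k'Y,
\end{align*}
where $k=\ip{yy^*}{x}$ and $k'=\ip{yy^*}{z}$. Applying \eqref{eq:count} to $xz$ and $xy$ gives
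\begin{equation} \label{eq:two}
b+b'+2e=2+ab'+a'b+2cc',\qquad c+e+2k=1+ak+bk'+ch .
\end{equation}
If $e=0$, then $b=b'=1$ and $a=a'=cc'=0$; say $c=0$. The equations $d_x^2=2+d_z$ and $d_xd_z=d_x+d_z$ give $d_x=d_z=2$. So $c'=0$ and $k=k'=1$, and we are in situation (D).

We show that $e=1$ is impossible. If $c=c'=1$, then again $b=b'=1$ and $a=a'=0$. Comparing $x^2$, $z^2$ and $xz$ gives $d_x=d_z=2$, whereas $x^2$ has dimension greater than $4$. So we may assume that $c=0$, and \eqref{eq:two} gives $(2-a)k=bk'$.

If $k=1$, then $x^2=1+g+x+z$. In Lemma \ref{lem:half}, the half not containing $1,g$ is $x+z$, $x$ or $z$. The first choice gives $d_x+d_z=2$. The second gives $d_x=2$ and $d_z=0$. The third gives $d_z=2+d_x=d_x^2/2$, so $d_z=3+\sqrt5$, against $M^2\le2+4M$.

If $k=0$, then $xy=z$, so $z^2=x^2yy^*$ contains $(1+g)yy^*$. By multiplicity one, $yy^*$ misses $F$ and $h\le1$. This was excluded at the start of Case 3.
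\end{proof}

\subsection{One invertible element} \label{sub:one}

\begin{proposition} \label{prop:one}
If $G=\{1\}$ and $R\ne\mathbb Z$, then $R$ contains a tadpole ring.
\end{proposition}
\begin{proof}
Let $x\ne1$ have the least dimension $d$.

Suppose first that $|xx^*|=2$. Take two copies of $B$, and join $v$ on the left to $w$ on the right when $w\in xv$. By \eqref{eq:count} all degrees are at most two, so the component of the left $1$ is a path starting there. The positive eigenvector of a path is symmetric, so the other end has dimension one and is the right $1$. Its neighbor is $x^*$, on the left. The left vertices of the path are polynomials in $x^*x$, so $x^*=x$. Our graph is now the bipartite double cover of the graph of $x$, and it connects the two copies of $1$. So in the graph of $x$, the component of $1$ is a path ending with a loop, and $x$ generates a tadpole ring.

Assume from now on that $|xx^*|\ge3$; we derive a contradiction. We have $d^2\ge1+2d$ and $M^2\le1+5M$, so
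$$1+\sqrt2\le d_v<5.2 \qquad\text{for all } v\in B\setminus\{1\}.$$
Hence $|vv^*|\ge3$ by \eqref{eq:bounds}, and $|vw|\ge2$, for all $v,w\ne1$.

\smallskip
\emph{Step 1: all elements are self-dual.} Otherwise Lemma \ref{lem:dual} gives $pp^*-p^2=1+w-s-t$. So $d_w=d_s+d_t-1\ge1+2\sqrt2$.

If $w=p^*$, then $pp^*$ has at most one term besides $1,p,p^*$. So $8\le(d_p-1)^2\le2+M$, which is false.

If $p^*$ is $s$ or $t$, say $t$, then $pp^*=1+w+c$, where $c$ is the last element of $B$. Also $d_w=d_p+d_s-1>d_p+1$, and $d_w>d_s$. The product $pw$ has at most three terms. It contains $p$, and it avoids $p^*$ because $w\notin p^2$. So it omits one of $c,w,s$. If it omits $c$, then $d_pd_w\le d_p+d_s+d_w=2d_w+1$, although $(d_p-2)d_w\ge3-\sqrt2$. Otherwise $d_pd_w\le d_p+d_w+d_c=d_p+d_p^2-1$, although $d_w>d_p+1$.

So $w,s,t$ are self-dual. For self-dual $a\in R$, the element $a(p-p^*)$ is antisymmetric. It therefore equals $\psi(a)(p-p^*)$, where $\psi(a)=\ip{a}{pp^*-p^2}$, and $\psi$ is multiplicative. From $\psi(st)=1$ we get $st=w+j(p+p^*)$ with $j\le1$. Then $(d_s-1)(d_t-1)=2jd_p$, so $j=1$. Hence $(d_w-1)^2\ge4(d_s-1)(d_t-1)=8d_p>19$, against $d_w<5.2$.

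\smallskip
\emph{Step 2: there is no relation $v^2=1+v+y$ with $v,y\in B$.} Suppose that there is one, and consider the graph of $v$. A vertex $w$ has a loop exactly when $v\in w^2$. By \eqref{eq:count}, it has $1+\ip{y}{w^2}$ other neighbors. So the component of $1$ is a path $v_0=1,\ v_1=v,\ v_2=y,\dots,v_n$, with $n\le5$. Let $\epsilon_i\in\{0,1\}$ count the loops at $v_i$. Then $\epsilon_1=1$, and $\epsilon_n=1$ because $|vv_n|\ge2$. If $\epsilon_i=1$ for all $i\ge1$, then $v$ generates a tadpole ring, which contains a nontrivial element of dimension less than $2$. So $\epsilon_j=0$ for some $j$ with $2\le j<n$.

From $y=v^2-v-1$ we get $\ip{yv_i}{v_{i+1}}=\epsilon_i+\epsilon_{i+1}-1$, so no two consecutive $\epsilon_i$ vanish. Moreover $\ip{yv_i}{v_i}$ is $1$ for $0<i<n$, and $0$ for $i=n$. From $v_3=vy-v-\epsilon_2y$ we then get
$$\ip{v_3v_i}{v_i}=\epsilon_{i-1}+2\epsilon_i+\epsilon_{i+1}-2-\epsilon_2\quad(0<i<n),\qquad \ip{v_3v_n}{v_n}=\epsilon_{n-1}-1 .$$
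These numbers must be $0$ or $1$. Taking $i=j$ gives $\epsilon_2=0$, hence $\epsilon_3=1$. The last formula gives $\epsilon_{n-1}=1$, so $n\ge4$. If $n=5$, then $i=4$ gives the value $2$. So $n=4$, and $(\epsilon_1,\dots,\epsilon_4)=(1,0,1,1)$. The positive eigenvector of this graph is $(1,\ 1+\sqrt2,\ 1+\sqrt2,\ 2+\sqrt2,\ 1+\sqrt2)$. So $v$ generates a subring of dimension $16+10\sqrt2$. Its norm $56$ does not divide $32^2$, contradicting Theorem \ref{thm:dnum}.

\smallskip
\emph{Step 3: $|x^2|\ge4$.} Suppose that $x^2=1+y+z$. By Step 2, $x\notin\{y,z\}$.

We claim that $x^2\subseteq z^2$. If not, then $xz=x+w$ by \eqref{eq:count}, so $z+yz+z^2=x^2+xw$ has at most six terms. This forces $|yz|=2$ and $|z^2|=3$. Now $z^2$ contains exactly one of $y,z$, and it is $y$ by Step 2. So $z\in yz$. As $d_yd_z>d_y+d_z$, we get $y\notin yz$, that is, $z\notin y^2$. But then $x^2\not\subseteq y^2$, and the same argument with $y,z$ exchanged gives $z\in y^2$. This proves the claim, and $x^2\subseteq y^2$ by symmetry.

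We can therefore write
$$y^2=x^2+P,\qquad z^2=x^2+Q,\qquad yz=y+z+E,\qquad xy=x+Y,\qquad xz=x+Z.$$
Here $P,Q,E$ avoid $1,y,z$, and $P,Q$ are nonempty by Step 2. By \eqref{eq:count}, $|Y|=|Z|=2$ and $|E|=1+|P\cap Q|$. Expanding $x^2y$ and $x^2z$ gives
\begin{equation} \label{eq:XY}
xY=2y+z+P+E,\qquad xZ=2z+y+Q+E .
\end{equation}
Each side has at most six terms, so $|P|+|E|\le3$ and $|Q|+|E|\le3$. Note also that $d_E=d_yd_z-d^2+1$.

Suppose that $P\cap Q\ne\emptyset$. Then $|E|=2$ and $P=Q=\{t\}$, so $d_y=d_z$ and $d_E=d_t+1$. Thus $t\notin E$ and $\sigma=x^2+t+E$. By \eqref{eq:bounds}, $(d_t-1)^2\le d^2+2$. But $d_t-1=d_E-2\ge2d-2$, and $4(d-1)^2>d^2+2$ for $d\ge1+\sqrt2$.

So $P\cap Q=\emptyset$ and $E=\{t\}$. Since $d_y^2,d_z^2\ge d^2+d$, we have $d_t\ge d+1$, and so $t\ne x$. By reciprocity, $z\notin Y$ and $y\notin Z$. As $\ip{xy}{xz}=\ip{x^2}{yz}=2$, the sets $Y,Z$ share exactly one element $w$, and $w\notin\{1,x,y,z\}$. We cannot have both $y\in Y$ and $z\in Z$, since this means $x\in P\cap Q$. So up to symmetry $Y=w+y$ and $Z=w+q$, where $q$ is the last element of $B$. Write $P=x+P'$. Then \eqref{eq:XY} gives
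$$xw=y+z+t+P'-w,\qquad xq=z+w+Q-P'.$$
In particular $P'\subseteq\{w\}$. If $P'=\emptyset$, then $t=w$, so $q\notin xw$ although $w\in xq$. Hence $P'=\{w\}$ and $Q=\{q\}$. Now $w\notin xq$, so $t=w$ and $xw=y+z+w=yz$. This gives $d_w=d+1$. Next $d_y^2=d^2+d+d_w$ gives $d_y=d+1$, and finally $dd_w=d_yd_z$ gives $d_z=d$. This contradicts $Q\ne\emptyset$.

\smallskip
\emph{Step 4: conclusion.} Put $k=|x^2|-1\ge3$. From $d^2\ge1+kd$ we get $d>k$, so $|v^2|\ge4$ for all $v\ne1$. By \eqref{eq:bounds}, $|xm|=|x^2|$, that is, $x^2\subseteq m^2$. If $M=d$, then $d=|xv|$ is an integer for $v\ne1,x$, which contradicts $d^2=1+kd$. So the inclusion is strict, and $M^2\ge d^2+d$. As $d>3$, this gives $M-d>0.46$ and $(M-1)(M-d)>1$.

If $m^2\ne\sigma$, then $|B|=6$, $m^2=\sigma-s$ and $xm=\sigma-1-t$ for some $s,t\ne1$. So $M(M-d)=1+d_t-d_s\le1+M-d$, contradicting the last inequality. Hence $m^2=\sigma$.

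Let $v\ne1,m$. Then $m\in vm$, $1\notin vm$ and $|vm|=|v^2|\ge4$. If $vm=\sigma-1$, then $v^2=\sigma-t$ for some $t\ne1$. So $(M^2-1)^2=M^2(M^2-d_t)$, which gives $d_t<2$ and is impossible. Therefore $|B|=6$ and $vm=\sigma-1-v'$. By reciprocity, $v\mapsto v'$ is an involution of $B\setminus\{1,m\}$. From
$$Md_v+d_{v'}=M^2-1=Md_{v'}+d_v$$
we get $d_v=M-1$. So $M^2=1+M+4(M-1)$, and $M=(5+\sqrt{13})/2$. Then $\FPdim(R)=(65+17\sqrt{13})/2$. Its norm $117$ does not divide $65^2$, contradicting Theorem \ref{thm:dnum}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}} \label{sub:proof}

If $|G|\ge3$, Proposition \ref{prop:three} applies and leaves $18$ rings. If $|G|\le2$ and $R$ contains no tadpole ring, then by Propositions \ref{prop:two} and \ref{prop:one}, $R$ is $\mathbb Z$ or one of the $17$ rings of Subsection \ref{sub:two}. In the remaining case $R\cong K\otimes L$ by Lemma \ref{lem:split}, where $K$ is a tadpole ring and $L$ is known by induction on the rank. This gives $11$ rings:
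\begin{itemize}
\item the five tadpole rings,
\item $\PSU(2)_3\otimes L$, for $L=\VVec(C_2)$, $\PSU(2)_3$, $\SU(2)_2$, $\Rep(S_3)$, $\PSU(2)_5$,
\item $\PSU(2)_5\otimes\VVec(C_2)$.
\end{itemize}
The total is $18+1+17+11=47$. The known categories in the statement are unitary, and they realize all these rings except the six in the table. Those six are treated in \S\ref{sec:new}. \qed

\section{Unitary categorification of the new complex Grothendieck rings} \label{sec:new}

\subsection{Models by zesting construction}

We use the following case of associative zesting \cite[\S3]{zest}. Let $\mathcal B$ be a braided fusion category, faithfully graded by $C_n=\{0,\dots,n-1\}$, and let $a$ be an invertible object of degree zero. Then there is a fusion category with the same simple objects, in which the product of $X$ and $Y$, of degrees $i$ and $j$, is
$$X\star Y=X\otimes Y\ \text{ if } i+j<n,\qquad X\star Y=X\otimes Y\otimes a\ \text{ if } i+j\ge n .$$
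The only obstruction lies in $H^4(C_n,\mathbb C^\times)$, which is zero. We apply this four times.
\begin{itemize}
\item Grade $\SO(N)_2$ by $C_2$ with $y,gy$ odd, and take $a=g$. Then $y\star y=g+F$, which is twisted $\SO(N)_2$.
\item Grade $\VVec(C_2)\otimes\SU(2)_2$ by $C_2$ with $x,kx$ odd, and take $a=k$. Then $x\star x=k(1+g)$, which is $\mI(C_2^2,-)$.
\item Grade the same category with $k,gk,kx$ odd, and take $a=g$. Then $k\star k=g$, which is $\mI(C_4,+)$.
\item The ring $\mI(C_2^2,-)$ also has a braided model. It is the subcategory of $\VVec(C_4)\otimes\SU(2)_2$ generated by the product $x$ of a generator of $C_4$ with the object of dimension $\sqrt2$. This model is graded by $C_4$, with $x$ in degree $1$ and $k$ in degree $2$. Taking $a=g$ gives $k\star k=g$ and $x\star x=k(1+g)$, which is $\mI(C_4,-)$.
\end{itemize}

\subsection{Rank 5, FPdim 24 and type $[1,1,2,3,3]$} \label{sub:S4}

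We recall the following from \cite{Ost03} and \cite[\S9.7]{EGNO}. Let $\omega$ be a $3$-cocycle on a finite group $\Gamma$, trivialized on a subgroup $H$. Then the twisted group algebra $A_H$ is an algebra in $\VVec_\Gamma^\omega$, and its bimodules form a fusion category. The bimodules supported on $H$ form $\Rep(H)$. The simple bimodules supported on $HtH$ correspond, by taking the component of degree $t$, to the irreducible projective representations $\pi$ of $L=H\cap tHt^{-1}$ for a certain $2$-cocycle. They have dimension $[H:L]\dim\pi$.

Take $\Gamma=S_4$ and $H=S_3$, the stabilizer of $4$. Take $\omega=3c_2(V)\in H^4(S_4,\mathbb Z)\cong H^3(S_4,\mathbb C^\times)$, where $c_2(V)$ is the second Chern class of the permutation representation. An involution with $j$ eigenvalues $-1$ on $V$ has total Chern class $(1+\xi)^j$, where $\xi$ generates $H^2(C_2,\mathbb Z)$. So $\omega$ is trivial on $\langle(12)\rangle$ and on $\langle(34)\rangle$, and nontrivial on $\langle(12)(34)\rangle$. It is also trivial on $C_3$, hence on both Sylow subgroups of $H$, hence on $H$.

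The double cosets are $H$ and $HtH$, with $t=(34)$ and $L=\langle(12)\rangle$. So the simple bimodules are $1,g,x$ from $\Rep(S_3)$, together with two objects $y,y'$ of dimension $3$.

\begin{proposition}
We have $y^*=y'$, and the Grothendieck ring of this category is twisted $\Rep(S_4)$.
\end{proposition}
\begin{proof}
Let $N=L\times\langle t\rangle$, and let $\mathcal P$ be the category of $A_L$-bimodules in $\VVec_N^\omega$. It is pointed of rank four. Taking the part supported on $tL$ sends $y,y'$ to the two simple objects of $\mathcal P$ supported on $tL$, because $t$ has the same stabilizer in $H\times H$ and in $L\times L$. This map commutes with duality, as $(tL)^{-1}=tL$. So it suffices to show that the group of $\mathcal P$ is $C_4$: the two objects supported on $tL$ are then its generators.

The subgroup $\langle t\rangle$ is a complement of $L$ in $N$ on which $\omega$ is trivial. So the $A_L$-$A_{\langle t\rangle}$-bimodules form a $\mathcal P$-module category of rank one, and $\mathcal P$ has trivial associator. Suppose that $\mathcal P=\VVec(C_2^2)$. The category $\VVec_N^\omega$ is dual to $\mathcal P$ with respect to a module category of rank two, which is given by a subgroup of order two. So it is $\Rep(C_2)\otimes\VVec(C_2)$, and its associator is trivial. This is false on $\langle(12)(34)\rangle$. Hence $\mathcal P=\VVec(C_4)$ and $y^*=y'$. (This Morita equivalence is well known; see \cite{GMN}.)

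Now $yy^*$ is self-dual of dimension $9$. So it equals $1+ig+jx+k(y+y')$ with $i+2j+6k=8$, where $i\le1$ and $j=\ip{xy}{y}\le2$. This forces $i=0$ and $j=k=1$. Thus $gy=y'$, $xy=y+y'$ and $yy^*=1+x+y+y'$, and the other products follow by duality.
\end{proof}

\subsection{Unitarity and non-modularity}

A fusion category whose Frobenius--Perron dimension is an integer less than $84$ is weakly group-theoretical \cite[Theorem 9.16]{ENO11}. A weakly group-theoretical category admits a unitary structure \cite[Theorem 5.20]{GHR}. Both results apply to every categorification of the six rings.

In a modular category, the double braiding $c(h,v)$, for $h\in G$, identifies $G$ with the character group of the universal grading group $U$ \cite[Theorem 6.3]{GN}. This excludes twisted $\Rep(S_4)$, where $U=1$. It also excludes $\mI(C_2^2,-)$, where $U=C_4$, and $\mI(C_4,+)$, where $U=C_2^2$.

For the other three rings we use the twist, which satisfies $\theta_{hv}=c(h,v)\theta_h\theta_v$ and $\theta_{v^*}=\theta_v$. In twisted $\SO(N)_2$ we have $U=C_2$. An even element of $F$ gives $\theta_g=1$, so $\theta_{y^*}=\theta_{gy}=-\theta_y$, which is absurd. In $\mI(C_4,-)$ we have $U=C_4$, with $x$ in degree $1$ and $k$ in degree $2$. So $c(g,k)=1$ and $c(g,x)=-1$. From $\theta_{k^{-1}}=\theta_k$ we get $c(k,k)=\theta_k^2$, so $\theta_g=c(k,k)^2=c(g,k)=1$. Then $\theta_x=\theta_{gx}=-\theta_x$, which is again absurd.

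\section{Observations and questions}

The argument of \S\ref{sec:fus} sees the category only through the four criteria of \S\ref{sec:crit}. It does not recover the list of all $72$ fusion rings or the explicit $F$-symbols of \cite{LPR}, and the theorem needs neither.

Lemma \ref{lem:split} holds in any rank for commutative fusion rings of multiplicity one, with the same proof. The bound on the rank is essential to our proof of Proposition \ref{prop:one}.

\begin{question}
Does Proposition \ref{prop:one} hold in every rank?
\end{question}

A positive answer would settle the last question of \cite{LPR}: a simple complex Grothendieck ring of multiplicity one would be pointed or a tadpole ring.

\begin{thebibliography}{99}

\bibitem{ABDP} {\sc M.A.~Alekseyev, W.~Bruns, J.~Dong, S.~Palcoux}, {\em Classifying integral Grothendieck rings up to rank 5 and beyond}, arXiv:2507.07023.

\bibitem{ACMRW} {\sc E.~Ardonne, M.~Cheng, E.C.~Rowell, Z.~Wang}, {\em Classification of metaplectic modular categories}, J. Algebra 466 (2016), 141--146.

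\bibitem{AH} {\sc M.~Asaeda, U.~Haagerup}, {\em Exotic subfactors of finite depth with Jones indices $(5+\sqrt{13})/2$ and $(5+\sqrt{17})/2$}, Comm. Math. Phys. 202 (1999), 1--63.

\bibitem{Bon} {\sc P.H.~Bonderson}, {\em Non-Abelian anyons and interferometry}, PhD thesis, Caltech (2007).

\bibitem{zest} {\sc C.~Delaney, C.~Galindo, J.~Plavnik, E.C.~Rowell, Q.~Zhang}, {\em Braided zesting and its applications}, Comm. Math. Phys. 386 (2021), 1--55.

\bibitem{DPP} {\sc J.~Dong, S.~Palcoux, A.~Plessis}, {\em Classifying Grothendieck rings of fusion categories of rank four}, arXiv:2609.33272.

\bibitem{EGNO} {\sc P.~Etingof, S.~Gelaki, D.~Nikshych, V.~Ostrik}, {\em Tensor categories}, Math. Surveys Monogr. 205, AMS (2015).

\bibitem{ENO05} {\sc P.~Etingof, D.~Nikshych, V.~Ostrik}, {\em On fusion categories}, Ann. of Math. 162 (2005), 581--642.

\bibitem{ENO11} {\sc P.~Etingof, D.~Nikshych, V.~Ostrik}, {\em Weakly group-theoretical and solvable fusion categories}, Adv. Math. 226 (2011), 176--205.

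\bibitem{GHR} {\sc C.~Galindo, S.-M.~Hong, E.C.~Rowell}, {\em Generalized and quasi-localizations of braid group representations}, Int. Math. Res. Not. (2013), 693--731.

\bibitem{GN} {\sc S.~Gelaki, D.~Nikshych}, {\em Nilpotent fusion categories}, Adv. Math. 217 (2008), 1053--1071.

\bibitem{GK} {\sc D.~Gepner, A.~Kapustin}, {\em On the classification of fusion rings}, Phys. Lett. B 349 (1995), 71--75.

\bibitem{GMN} {\sc C.~Goff, G.~Mason, S.-H.~Ng}, {\em Hopf automorphisms and twisted quantum doubles}, J. Algebra 323 (2010), 729--747.

\bibitem{GHJ} {\sc F.M.~Goodman, P.~de la Harpe, V.F.R.~Jones}, {\em Coxeter graphs and towers of algebras}, MSRI Publ. 14, Springer (1989).

\bibitem{LMP} {\sc Z.~Liu, S.~Morrison, D.~Penneys}, {\em 1-supertransitive subfactors with index at most $6\frac15$}, Comm. Math. Phys. 334 (2015), 889--922.

\bibitem{LPR} {\sc Z.~Liu, S.~Palcoux, Y.~Ren}, {\em Classification of Grothendieck rings of complex fusion categories of multiplicity one up to rank six}, Lett. Math. Phys. 112 (2022); arXiv:2010.10264.

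\bibitem{Ost03} {\sc V.~Ostrik}, {\em Module categories over the Drinfeld double of a finite group}, Int. Math. Res. Not. (2003), 1507--1520.

\bibitem{Ost09} {\sc V.~Ostrik}, {\em On formal codegrees of fusion categories}, Math. Res. Lett. 16 (2009), 895--901.

\bibitem{Ost15} {\sc V.~Ostrik}, {\em Pivotal fusion categories of rank 3}, Mosc. Math. J. 15 (2015), 373--396.

\bibitem{Pal} {\sc S.~Palcoux}, {\em Grothendieck rings of complex fusion categories: rank 5} and {\em rank 6}, preprints (2026), hexagon-math.org/2611.00986 and 2611.01078, as cited in arXiv:2610.22000.

\bibitem{TY} {\sc D.~Tambara, S.~Yamagami}, {\em Tensor categories with fusion rules of self-duality for finite abelian groups}, J. Algebra 209 (1998), 692--707.

\bibitem{Ver} {\sc G.~Vercleyen}, {\em On low-rank multiplicity-free fusion categories}, PhD thesis, Maynooth University (2024), arXiv:2405.20075.

\bibitem{VS} {\sc G.~Vercleyen, J.K.~Slingerland}, {\em On low rank fusion rings}, arXiv:2205.15637.

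\bibitem{WDL} {\sc K.~Wang, J.~Dong, L.~Li}, {\em Grothendieck rings of strictly weakly integral fusion categories of rank six}, arXiv:2609.23559.

\bibitem{Wen} {\sc H.~Wenzl}, {\em $C^*$ tensor categories from quantum groups}, J. Amer. Math. Soc. 11 (1998), 261--282.

\end{thebibliography}
\end{document}
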